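# A short proof of étale rigidity in $t$-structured tensor triangulated $\infty$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Liang's étale rigidity theorem for commutative algebras in a presentably symmetric monoidal stable $\infty$-category with a compatible $t$-structure. An étale algebra over $\pi_0A$ is lifted to $A$ by repeating a single pullback, and the error at each stage is computed exactly. The only input from deformation theory is the universal property of the cotangent complex. The argument also removes the hypothesis of projective rigidity from the theorem.

## Introduction

Étale extensions are one of the few parts of higher algebra that are governed entirely by ordinary algebra. Lurie proved that the étale algebras over an $\mathbb E_\infty$-ring $A$ are equivalent to those over $\pi_0A$ [DAG IV, Theorem 3.4.1], [HA, §7.5]. Graded versions were obtained by Hesselholt–Pstrągowski [HP, Theorem 4.33] and Li [Li], using Goerss–Hopkins obstruction theory. Liang [Lia, Theorem E] extended the result to the following setting.

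**Convention.** We fix a *$ttt$-$\infty$-category* $\mathcal A$. This is a presentably symmetric monoidal stable $\infty$-category with an accessible $t$-structure such that $\mathcal A_{\ge0}$ contains the unit and is closed under tensor products.

Of the six main results of [Lia], étale rigidity has the longest proof, and it is the only one treated here. That proof presents the Postnikov tower of $A$ as a tower of square-zero extensions. It crosses each stage using two left fibrations defined on $\infty$-categories of derivations, and then takes a limit of $\infty$-categories. Finite presentation of the limit is deduced from a criterion involving perfect cotangent complexes [Lia, Proposition 6.33], which depends on cell attachments, Tor-amplitude and Lazard's theorem. The proof below uses none of these ingredients.

### Main results

Our aim is the following statement. Its terms are defined at the end of the introduction.

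**Theorem A** (Theorem 4.1, Étale rigidity). *Suppose that $\mathcal A$ is Grothendieck and left complete, as is the case when $\mathcal A$ is projectively rigid. Let $A\in\operatorname{CAlg}(\mathcal A)$.*

1. *If $A$ is connective, then $\pi_0$ is an equivalence from flat L-étale $A$-algebras to discrete flat L-étale $\pi_0A$-algebras.*
2. *For arbitrary $A$, the functor $\pi_0$ is an equivalence from étale $A$-algebras to discrete étale $\pi_0A$-algebras.*

This contains both parts of [Lia, Theorem E], where (2) assumes projective rigidity. We deduce it from a statement without flatness.

**Theorem B** (Theorem 3.1). *Suppose that $\mathcal A$ is left complete. Let $A$ be connective and put $k=\pi_0A$. Then $k\otimes_A-$ is an equivalence from connective L-étale $A$-algebras to connective L-étale $k$-algebras.*

The idea is to keep the base $A$ fixed. To lift a $k$-algebra $E$, start with $X=E$, viewed as an $A$-algebra. Since $E$ is L-étale, the map $k\otimes_AX\to E$ has a section, and we replace $X$ by
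$$X'=X\times_{k\otimes_AX}E.$$
This tensors the error $\operatorname{fib}(k\otimes_AX\to E)$ with $\tau_{\ge1}A$. The iteration therefore converges to a lift.

The sections, full faithfulness and finite presentation all come from one fact: maps out of a connective L-étale algebra can be computed on $\pi_0$ (Theorem 2.3). This fact is known [DAG IV, Proposition 3.4.13], [Lia, Theorem 6.27]. We prove it directly, so that we need not quote the classification of small extensions. The estimate used for this is of Freudenthal type; compare [HA, Theorem 7.4.3.12] and [CH]. Its proof follows the description of André–Quillen homology as a stabilization [BMc, BM].

The iteration also has precedents. For $E=k$ it gives the Amitsur tower of $A\to k$ [MNN, §2.1], whose stages Hebestreit and Scholze describe by the same pullback squares [HS, §3]. Schürg [Sch] builds algebras over a fixed base by successive corrections, using square-zero extensions to adjust the cotangent complex. The two flatness lemmas in Section 4 are standard; compare [HA, §7.2.2] and [Lia, §2.2].

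### Outline

- **Section 1 (Preliminaries):** We list the foundational facts we use and prove a convergence lemma for towers.
- **Section 2 (Maps out of L-étale algebras):** We compute mapping spaces and deduce that finite presentation is detected on $\pi_0$.
- **Section 3 (Lifting L-étale algebras):** We carry out the iteration and prove Theorem B.
- **Section 4 (Flatness and étale rigidity):** We deduce Theorem A.
- **Section 5 (Questions and future directions):** We ask about a noncommutative version.

### Conventions and notations

"Algebra" means $\mathbb E_\infty$-algebra in $\mathcal A$, and $\operatorname{Map}_A$ denotes the space of $A$-algebra maps. A map is *$n$-connective* if its fiber lies in $\mathcal A_{\ge n}$. Such maps are closed under composition. The following definitions are those of [Lia].

- $\mathcal A$ is *left complete* if $\mathcal A\to\varprojlim_n\mathcal A_{\le n}$ is an equivalence. It is *Grothendieck* if it is right complete and $\mathcal A_{\le0}$ is closed under filtered colimits.
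- $\mathcal A$ is *projectively rigid* if it is right complete, $\mathcal A_{\ge0}\simeq\mathcal P_\Sigma(\mathcal K)$ for the subcategory $\mathcal K$ of compact projective objects, and $\mathcal K$ consists exactly of the dualizable objects of $\mathcal A_{\ge0}$.
- For connective $A$, an $A$-algebra $B$ is *flat* if $-\otimes_AB$ is $t$-exact. Then $B$ is connective, and it is discrete if $A$ is. For general $A$, flatness means that $\tau_{\ge0}B$ is flat over $\tau_{\ge0}A$ and that $A\otimes_{\tau_{\ge0}A}\tau_{\ge0}B\to B$ is an equivalence.
- A map $A\to B$ is *L-étale* if $L_{B/A}\simeq0$.
- A map of connective algebras $A\to B$ is *finitely presented* if $B$ is compact in $\operatorname{CAlg}(\mathcal A_{\ge0})_{A/}$.
- A map is *étale* if it is flat and its connective cover is L-étale and finitely presented.

As in [Lia, Theorem E], these terms keep the same meaning for discrete algebras.

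## 1. Preliminaries

This section collects the general facts on which the proof rests. No result of [Lia] is assumed.

### 1.1. Algebras, modules and cotangent complexes

**(F1)** Limits and filtered colimits of algebras are computed in $\mathcal A$. Pushouts are relative tensor products [HA, §§3.2.2–3.2.4].

**(F2)** The functor $\tau_{\ge0}$ is right adjoint to the inclusion $\operatorname{CAlg}(\mathcal A_{\ge0})\subset\operatorname{CAlg}(\mathcal A)$. The functor $\pi_0$ is left adjoint to the inclusion $\operatorname{CAlg}(\mathcal A^\heartsuit)\subset\operatorname{CAlg}(\mathcal A_{\ge0})$ [HA, §2.2.1].

**(F3)** For connective $R$, the modules $R\otimes Y$ with $Y\in\mathcal A_{\ge0}$ generate a $t$-structure on $\operatorname{Mod}_R(\mathcal A)$ [HA, Proposition 1.4.4.11]. The forgetful functor is right $t$-exact because it preserves colimits, and left $t$-exact by adjunction. Thus truncations are computed in $\mathcal A$. By the bar construction, the tensor product over $R$ of an $m$-connective and an $n$-connective module is $(m+n)$-connective.

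**(F4)** Spectrum objects in augmented $S$-algebras are equivalent to $S$-modules. The zeroth object of the spectrum corresponding to $M$ is denoted $S\oplus M$ [HA, Theorem 7.3.4.13]. For an $A$-algebra map $f:B\to S$, the fiber of
$$\operatorname{Map}_A(B,S\oplus M)\to\operatorname{Map}_A(B,S)$$
over $f$ is naturally $\operatorname{Map}_{\operatorname{Mod}_B}(L_{B/A},M)$. This is the universal property of the cotangent complex [HA, §7.3]. By adjunction, it gives $L_{(A'\otimes_AB)/A'}\simeq A'\otimes_AL_{B/A}$ for any map $A\to A'$.

### 1.2. Towers

If $\mathcal A$ is left complete, an object that is $n$-connective for all $n$ is zero. We need one further consequence of left completeness.

**Lemma 1.1.** *Suppose that $\mathcal A$ is left complete. Let $(Y_j)$ be a tower in $\mathcal A$ such that the connectivity of $Y_{j+1}\to Y_j$ tends to infinity. Then the connectivity of $\varprojlim Y\to Y_j$ tends to infinity.*

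*Proof.* For each $n$, the tower $(\tau_{\le n}Y_j)_j$ is eventually constant, with value $Z_n$ say, and $\tau_{\le n}Z_{n+1}\simeq Z_n$. By left completeness, $(Z_n)$ is the Postnikov tower of
$$\varprojlim_n Z_n\simeq\varprojlim_j\varprojlim_n\tau_{\le n}Y_j\simeq\varprojlim_jY_j.$$
So for large $j$ the projection to $Y_j$ is an equivalence on $\tau_{\le n}$, and hence is $n$-connective. ∎

## 2. Maps out of L-étale algebras

Here we show that a connective L-étale algebra cannot distinguish a connective algebra $C$ from $\pi_0C$. We recover $C$ from $\pi_0C$ by a tower of pullbacks to which (F4) applies.

### 2.1. Doubling connectivity

The basic estimate comes from the fact that pushouts of algebras are tensor products.

**Lemma 2.1.** *Let $R\to S$ be an $n$-connective map of connective algebras, with $n\ge1$. Then:*

1. *The multiplication $S\otimes_RS\to S$ is $(n+1)$-connective.*
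2. *The map $R\to S\times_{S\otimes_RS}S$ is $2n$-connective.*

*Proof.* Let $J$ be the fiber of $R\to S$. The multiplication is a retraction of the first coprojection. Its fiber is therefore the cofiber of that coprojection, which is $(S\otimes_RJ)[1]$. This proves (1).

As a square of $R$-modules, the pushout square defining $S\otimes_RS$ is the tensor product of the arrow $R\to S$ with itself. Its total fiber is thus $J\otimes_RJ$, which proves (2). ∎

We can replace $S\otimes_RS$ by a trivial square-zero extension without losing this estimate.

**Lemma 2.2.** *In the situation of Lemma 2.1, there are an $S$-module $M$ and two $R$-algebra sections of $S\oplus M\to S$ such that the map*
$$R\longrightarrow S':=S\times_{S\oplus M}S$$
*to their pullback is $2n$-connective. In particular, $S'$ is connective.*

*Proof.* In the pointed $\infty$-category of augmented $S$-algebras, suspension and loops are given by $\Sigma U=S\otimes_US$ and $\Omega U=S\times_US$. The functor $\Omega$ shifts the fiber of a map by $[-1]$, and it commutes with sequential colimits by (F1).

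Suppose that $U$ is connective and its augmentation is $m$-connective, with $m\ge1$. Lemma 2.1, applied to $U\to S$, says that the augmentation of $\Sigma U$ is $(m+1)$-connective and that the unit $U\to\Omega\Sigma U$ is $2m$-connective.

Make $T=S\otimes_RS$ an augmented $S$-algebra using the first coprojection and the multiplication. Its augmentation is $(n+1)$-connective. For $r\ge0$ put
$$Q_r=\varinjlim_j\Omega^j\Sigma^{j+r}T.$$
Then $Q_r\simeq\Omega Q_{r+1}$, so the $Q_r$ form a spectrum object. By (F4), $Q_0\simeq S\oplus M$ for some $M$. We take as sections the two coprojections $S\to T$, followed by $T\to Q_0$.

The map $\Omega^j\Sigma^jT\to\Omega^{j+1}\Sigma^{j+1}T$ has connectivity at least $2(n+1+j)-j\ge2n+2$. Hence $T\to Q_0$ is $(2n+2)$-connective, and $S\times_TS\to S\times_{Q_0}S$ is $(2n+1)$-connective. Composing with the map of Lemma 2.1(2) gives the claim. ∎

### 2.2. Mapping spaces and finite presentation

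Iterating Lemma 2.2 yields the description of mapping spaces.

**Theorem 2.3.** *Suppose that $\mathcal A$ is left complete. Let $A\to B$ be an L-étale map of connective algebras. For every connective $A$-algebra $C$, the natural map*
$$\operatorname{Map}_A(B,C)\longrightarrow\operatorname{Map}_{\pi_0A}(\pi_0B,\pi_0C)$$
*is an equivalence.*

*Proof.* The functor $F=\operatorname{Map}_A(B,-)$ on $A$-algebras preserves limits. By (F4), it inverts every projection $S\oplus M\to S$. It therefore inverts every section of such a projection, and every pullback of a section. In particular, if $R\to S$ in Lemma 2.2 is a map of $A$-algebras, then $F$ inverts either projection $S'\to S$.

Put $C_0=\pi_0C$, so that $C\to C_0$ is $1$-connective. Repeated use of Lemma 2.2 with $R=C$ gives a tower of connective $C$-algebras $C_{j+1}=(C_j)'$ such that $C\to C_j$ is $2^j$-connective. The map $C_{j+1}\to C_j$ is then also $2^j$-connective.

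By Lemma 1.1, the map $C\to\varprojlim C_j$ is $n$-connective for every $n$, so it is an equivalence. Since $F$ inverts all the transition maps,
$$F(C)\simeq\varprojlim_j F(C_j)\simeq F(\pi_0C).$$
The last space is $\operatorname{Map}_{\pi_0A}(\pi_0B,\pi_0C)$ by (F2). ∎

The next observation replaces all the finiteness theory used in the original proof.

**Corollary 2.4.** *In the situation of Theorem 2.3, $B$ is finitely presented over $A$ if and only if $\pi_0B$ is compact in $\operatorname{CAlg}(\mathcal A^\heartsuit)_{\pi_0A/}$.*

*Proof.* The theorem gives
$$\operatorname{Map}_A(B,-)\simeq\operatorname{Map}_{\pi_0A}(\pi_0B,-)\circ\pi_0 .$$
The functor $\pi_0:\operatorname{CAlg}(\mathcal A_{\ge0})_{A/}\to\operatorname{CAlg}(\mathcal A^\heartsuit)_{\pi_0A/}$ has a fully faithful right adjoint. So it preserves colimits, and every diagram in its target comes from its source. Hence one of the two corepresented functors preserves filtered colimits exactly when the other does. ∎

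## 3. Lifting L-étale algebras

In this section $\mathcal A$ is left complete and $A$ is a connective algebra. We write
$$k=\pi_0A,\qquad I=\operatorname{fib}(A\to k),\qquad N_k=k\otimes_AN.$$
The module $I$ is $1$-connective, and the unit $\eta_N:N\to N_k$ has fiber $I\otimes_AN$. If $N$ is a $k$-module, the action $\mu_N:N_k\to N$ is an $A$-linear retraction of $\eta_N$. So there is an equivalence of $A$-modules
$$\operatorname{fib}(\mu_N)\simeq(I\otimes_AN)[1].\tag{$*$}$$

**Theorem 3.1.** *The functor $B\mapsto B_k$ is an equivalence from connective L-étale $A$-algebras to connective L-étale $k$-algebras.*

We first check that any connective lift of an L-étale algebra is L-étale.

**Lemma 3.2.** *A connective $A$-algebra $B$ is L-étale if and only if $B_k$ is L-étale over $k$.*

*Proof.* Put $L=L_{B/A}$. By (F4) we have $L_{B_k/k}\simeq k\otimes_AL$, which gives one implication.

For the other, we note that $L$ is connective. Indeed, if $M\in\operatorname{Mod}_B(\mathcal A)_{\le-1}$, then $B\oplus M\to B$ is an equivalence on connective covers. So $\operatorname{Map}_{\operatorname{Mod}_B}(L,M)$ is contractible by (F2) and (F4).

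If now $k\otimes_AL\simeq0$, then $L\simeq I\otimes_AL$. By induction $L$ is $n$-connective for all $n$, so it is zero. ∎

Fix a connective L-étale $k$-algebra $E$. An *approximation* is a connective $A$-algebra $X$ with an $A$-algebra map $e:X\to E$. Its *error* is the $k$-module
$$D(X)=\operatorname{fib}(\bar e:X_k\to E),$$
where $\bar e$ is the $k$-algebra map adjoint to $e$. The next lemma is the main step.

**Lemma 3.3.** *Let $X$ be an approximation whose error is $1$-connective. Then there is a map of approximations $X'\to X$ with*
$$\operatorname{fib}(X'\to X)\simeq D(X)[-1],\qquad D(X')\simeq I\otimes_AD(X)$$
*as $A$-modules.*

*Proof.* The map $\bar e$ is an isomorphism on $\pi_0$. By Theorem 2.3, applied to $k\to E$, it induces an equivalence $\operatorname{Map}_k(E,X_k)\simeq\operatorname{Map}_k(E,E)$. So $\bar e$ has a $k$-algebra section $s$. Form the pullback of $A$-algebras
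$$\begin{array}{ccc}
X'&\xrightarrow{\ q\ }&X\\
{\scriptstyle e'}\big\downarrow&&\big\downarrow{\scriptstyle\eta_X}\\
E&\xrightarrow{\ s\ }&X_k.
\end{array}$$
Composing with $\bar e$ gives $e'\simeq eq$, so $q$ is a map over $E$.

Let $N$ be the cofiber of $s$ in $k$-modules. Since $s$ is a section of $\bar e$, we have $N\simeq D(X)$. The fiber of $q$ is $N[-1]$. This is connective, so $X'$ is connective.

The square extends to a map of cofiber sequences of $A$-modules, from $X'\to X\to N$ to $E\to X_k\to N$, which is the identity on $N$. The target is a cofiber sequence of $k$-modules. By adjunction we obtain a map of cofiber sequences of $k$-modules
$$\begin{array}{ccccc}
X'_k&\longrightarrow&X_k&\longrightarrow&N_k\\
{\scriptstyle\bar e'}\big\downarrow&&\big\downarrow{\scriptstyle\mathrm{id}}&&\big\downarrow{\scriptstyle\mu_N}\\
E&\longrightarrow&X_k&\longrightarrow&N.
\end{array}$$
Taking vertical fibers and using $(*)$ gives $D(X')\simeq\operatorname{fib}(\mu_N)[-1]\simeq I\otimes_AN$. ∎

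*Proof of Theorem 3.1.* The functor is well defined by Lemma 3.2. On mapping spaces it is the map
$$\operatorname{Map}_A(B,C)\longrightarrow\operatorname{Map}_A(B,C_k)\simeq\operatorname{Map}_k(B_k,C_k)$$
induced by $\eta_C$. Since $\eta_C$ is $1$-connective, it is an isomorphism on $\pi_0$. So the functor is fully faithful by Theorem 2.3.

To lift $E$, start with $X_0=E$ and $e=\mathrm{id}$. By $(*)$, the error is $(I\otimes_AE)[1]$, which is $2$-connective. Lemma 3.3 gives a tower of approximations $(X_j)$ with
$$D(X_j)\simeq\bigl(I^{\otimes_A(j+1)}\otimes_AE\bigr)[1].$$
Thus $D(X_j)$ is $(j+2)$-connective, and $X_{j+1}\to X_j$ is $(j+1)$-connective.

Let $B=\varprojlim X_j$, an $A$-algebra over $E$. By Lemma 1.1, the connectivity of $B\to X_j$ tends to infinity. In particular, $B$ is connective. In the factorization
$$B_k\longrightarrow(X_j)_k\longrightarrow E,$$
the connectivity of both maps tends to infinity with $j$. Hence $B_k\to E$ is an equivalence, and $B$ is L-étale by Lemma 3.2. ∎

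## 4. Flatness and étale rigidity

It remains to restrict Theorem 3.1 to flat algebras and to allow a nonconnective base.

**Theorem 4.1** (Étale rigidity). *Suppose that $\mathcal A$ is Grothendieck and left complete, or that it is projectively rigid. Let $A$ be an algebra.*

1. *If $A$ is connective, then $\pi_0$ induces an equivalence*
$$\operatorname{CAlg}(\mathcal A)^{\mathrm{fl},L\text{-}\mathrm{et}}_{A/}\xrightarrow{\ \sim\ }\operatorname{CAlg}(\mathcal A^\heartsuit)^{\mathrm{fl},L\text{-}\mathrm{et}}_{\pi_0A/}.$$
*The same holds for arbitrary $A$ if the L-étale condition is imposed on connective covers.*
2. *For arbitrary $A$, the functor $\pi_0$ induces an equivalence*
$$\operatorname{CAlg}(\mathcal A)^{\mathrm{et}}_{A/}\xrightarrow{\ \sim\ }\operatorname{CAlg}(\mathcal A^\heartsuit)^{\mathrm{et}}_{\pi_0A/}.$$

We need two elementary lemmas on flatness.

**Lemma 4.2.** *Suppose that $\mathcal A$ is Grothendieck. Let $A\to B$ be a map of connective algebras and put $k=\pi_0A$. Then $B$ is flat over $A$ if and only if $B_k=k\otimes_AB$ is flat over $k$. In that case the natural map $B_k\to\pi_0B$ is an equivalence.*

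*Proof.* For a $k$-module $N$ we have $N\otimes_kB_k\simeq N\otimes_AB$. So if $B$ is flat, then $B_k$ is flat, and hence discrete. Since $B\to B_k$ is $1$-connective, it follows that $B_k\simeq\pi_0B$.

Conversely, suppose that $B_k$ is flat. The functor $-\otimes_AB$ is right $t$-exact by (F3). We must show that $N\otimes_AB\in\mathcal A_{\le0}$ for every $N\in\operatorname{Mod}_A(\mathcal A)_{\le0}$.

If $N$ is discrete, then $N\simeq\pi_0(k\otimes_AN)$ comes from a $k$-module, so $N\otimes_AB\simeq N\otimes_kB_k$ is discrete. The claim for bounded $N$ follows by shifts and extensions. In general, $N\simeq\varinjlim_m\tau_{\ge-m}N$ by right completeness, and $\mathcal A_{\le0}$ is closed under filtered colimits. ∎

**Lemma 4.3.** *For any algebra $A$, the functor $\tau_{\ge0}$ is an equivalence from flat $A$-algebras to flat $\tau_{\ge0}A$-algebras.*

*Proof.* Put $A'=\tau_{\ge0}A$. By (F1) and (F2), the functor $\tau_{\ge0}$ from $A$-algebras to connective $A'$-algebras has left adjoint $A\otimes_{A'}-$. By definition, $\tau_{\ge0}$ preserves flatness, and the counit is an equivalence on flat $A$-algebras.

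If $B'$ is flat over $A'$, the $t$-exact functor $-\otimes_{A'}B'$ takes the connective cover $A'\to A$ to a connective cover $B'\to A\otimes_{A'}B'$. So the unit at $B'$ is an equivalence, and $A\otimes_{A'}B'$ is flat over $A$. ∎

*Proof of Theorem 4.1.* Suppose first that $\mathcal A$ is projectively rigid. Right completeness identifies $\mathcal A$ with the stabilization of $\mathcal P_\Sigma(\mathcal K)$. This is the $\infty$-category of finite-product-preserving functors $\mathcal K^{\mathrm{op}}\to\mathrm{Sp}$, with the pointwise $t$-structure [SAG, §C.1.5]. Limits, filtered colimits and truncations there are computed pointwise. So $\mathcal A$ is Grothendieck and left complete, because $\mathrm{Sp}$ is. It therefore suffices to work under those two hypotheses.

By Lemma 4.3 we may replace $A$ by its connective cover, in both (1) and (2). Put $k=\pi_0A$.

By Lemma 4.2, the equivalence of Theorem 3.1 restricts to an equivalence between the flat algebras on the two sides, and on these it agrees with $\pi_0$. Flat $k$-algebras are discrete, so this proves (1).

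Now let $B$ be flat and L-étale over $A$. Apply Corollary 2.4 to the two L-étale maps $A\to B$ and $k\to\pi_0B$. Each is finitely presented exactly when $\pi_0B$ is compact in $\operatorname{CAlg}(\mathcal A^\heartsuit)_{k/}$. So the equivalence in (1) matches the étale algebras on the two sides, which proves (2). ∎

**Remark 4.4.** By Corollary 2.4, the target in (2) is unchanged if finite presentation is understood in the ordinary category $\operatorname{CAlg}(\mathcal A^\heartsuit)_{\pi_0A/}$.

## 5. Questions and future directions

Lemma 3.3 uses the L-étale hypothesis only to find a section. Commutativity enters more seriously in Lemma 2.1, where pushouts are identified with tensor products.

**Question 5.1.** Does the iteration of Section 3 lead to comparably short proofs of the rigidity theorems for $\mathbb E_n$-algebras in [HP] and [Li]?
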